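\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\iN}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Scal}{R}

\begin{document}

\title[H\'elein's Kaluza--Klein theorem]
{A short proof of H\'elein's theorem on Kaluza--Klein type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a compact simply connected Lie group $\fG$, H\'elein defined an action
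functional on an $(n+\dim\fG)$-dimensional manifold $\cY$, the critical points
of which fiber $\cY$ over an $n$-dimensional manifold and produce there a
solution of the Einstein--Yang--Mills system. We give a short proof of this
theorem, by using deformations along which the Lagrange multiplier term
vanishes pointwise. One assertion of the original statement has to be
corrected: the fibers are quotients of $\fG$ by a finite subgroup which need
not be normal, and we exhibit a critical point for which $\cY$ is not a
principal bundle of the announced type. If the subgroup is normal we obtain the
original statement. In general the same equations hold on a principal
subbundle of $\cY$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations}
A metric on a manifold $\cX$ and a connection on a principal bundle over $\cX$
can be assembled into a metric on the total space, the scalar curvature of
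which is the Einstein--Yang--Mills Lagrangian. This is the non Abelian form of
the Kaluza--Klein construction, due to R.~Kerner \cite{kerner} (see also
\cite{bleecker}). There the bundle and the invariance of the metric are
postulated. In 2018 F.~H\'elein \cite{helein20} found a variational principle
in which both follow from the field equations, thanks to a Lagrange multiplier
$\pi$.

Most of the proof in \cite{helein20} is spent on removing $\pi$ from the
resulting Einstein equation. This equation is derived, then rewritten in
another gauge. The terms containing $\pi$ are shown to be divergences along the
fibers, the Ricci tensor of the total space is computed, and the divergences
are eliminated by averaging. The later accounts \cite{helein22,helein25} rely
on the same cancellation, and the note \cite{helein26} shortens the derivation
of the field equations which precedes it. For the related model of gravity of
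\cite{heleinvey}, J.~Pierard de Maujouy \cite{pierard22} explained the
cancellation by testing the field equations against equivariant variations,
which reduces the contribution of the multipliers to an exact term.

In the proof below there is no term to cancel. The Einstein equation on the
total space is never written, and the only curvature which is computed is a
scalar.

\subsection{The main result}
We first recall the model. Let $\hg$ be a real Lie algebra of dimension
$N\geq 2$, with a non degenerate symmetric bilinear form $\mathsf{h}$ of any
signature, such that:
\begin{enumerate}
\item[(i)] $\hg=\fs\oplus\fg$, with $\fs$ central of dimension $n$ and $\fg$ a
subalgebra;
\item[(ii)] $\mathsf{h}$ is $\mathrm{ad}$-invariant;
\item[(iii)] $\fs\perp\fg$.
\end{enumerate}
We choose a basis $(\mathbf{t}_A)_{1\leq A\leq N}$ of $\hg$, formed by a basis
$(\mathbf{t}_a)_{a\leq n}$ of $\fs$ and a basis
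$(\mathbf{t}_\alpha)_{\alpha>n}$ of $\fg$, and we denote the dual basis by
$(\mathbf{t}^A)$. Indices are moved with $\mathsf{h}$ and summed when repeated.

Let $\cY$ be a connected oriented $N$-manifold. The fields are a $\hg$-valued
1-form $\theta=\theta^\fs+\theta^\fg$, an $so(\hg,\mathsf{h})$-valued 1-form
$\varphi$ and a $\hg^*$-valued $(N-2)$-form $\pi$, all smooth. Put
\begin{gather*}
\Theta=d\theta+\tfrac12[\theta\wedge\theta],\qquad
\Phi^{AB}=d\varphi^{AB}+\varphi^A{}_C\wedge\varphi^{CB},\\
\theta^{(N-2)}_{AB}=\tfrac1{(N-2)!}\,\epsilon_{ABA_3\cdots A_N}\,
\theta^{A_3}\wedge\cdots\wedge\theta^{A_N}.
\end{gather*}
H\'elein's action and constraint are
\begin{gather}
\mathscr{A}[\theta,\varphi,\pi]=\int_\cY \pi_A\wedge\Theta^A
+\tfrac12\,\theta^{(N-2)}_{AB}\wedge\Phi^{AB},\label{action}\\
\theta^a\wedge\theta^b\wedge\pi=0,\qquad 1\leq a,b\leq n.\label{constraint}
\end{gather}
A triple satisfying (\ref{constraint}) is a \emph{critical point} if the
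derivative of $\mathscr{A}$ at $t=0$ vanishes along each smooth path
$(\theta_t,\varphi_t,\pi_t)$ through it which satisfies (\ref{constraint}) and
is independent of $t$ outside a compact set. As usual, only the integral over
that set is differentiated. We assume that:
\begin{enumerate}
\item[(iv)] $\fg=\mathrm{Lie}(\fG)$, with $\fG$ compact, connected and simply
connected;
\item[(v)] $\theta$ is a coframe, i.e.\ has rank $N$ at each point;
\item[(vi)] (vertical completeness) for any continuous $v:[0,1]\to\fg$, the
equation $\theta(\dot y(t))=v(t)$ has a solution on $[0,1]$ with any prescribed
$y(0)\in\cY$.
\end{enumerate}
For $v\in\hg$ let $E_v$ be the vector field defined by $\theta(E_v)=v$. Lastly,
$K$ being the Killing form of $\hg$, set
$\Lambda=\frac18(K,\mathsf{h}^*)=\frac18K_{AB}\mathsf{h}^{AB}$.

\begin{theorem}\label{main}
Let $(\theta,\varphi,\pi)$ be a critical point and assume (i)--(vi). Then the
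fields $E_\xi$, $\xi\in\fg$, generate a right action of $\fG$ on $\cY$, all
stabilizers are conjugate to one finite subgroup $\Gamma$, and:
\begin{enumerate}
\item $\cX=\cY/\fG$ is an $n$-manifold and $\cY\to\cX$ is a fiber bundle, with
fiber $\Gamma\backslash\fG$, the universal cover of which is $\fG$;
\item the set $\cY_0$ of points fixed by $\Gamma$ is a principal bundle over
$\cX$ with group $\fG_0=\fN/\Gamma$, where $\fN$ is the normalizer of $\Gamma$;
if $\Gamma$ is normal, then $\cY_0=\cY$ and $\fG_0=\fG/\Gamma$;
\item $\mathsf{h}_{ab}\theta^a\theta^b$ is the pull-back of a
pseudo-Riemannian metric $\bg$ on $\cX$, and $\theta^\fg$ restricts to a
connection $\nabla$ on $\cY_0$, with values in
$\mathrm{Lie}(\fG_0)\subset\fg$;
\item $\bg$ and the curvature $\bF$ of $\nabla$ solve the
Einstein--Yang--Mills system
\begin{equation}\label{eym}
\left\{
\begin{aligned}
\Ein(\bg)^{ab}+\Lambda\,\bg^{ab}
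&=\tfrac12\Big(\bF_\gamma{}^{ac}\,\bF^{\gamma b}{}_c
-\tfrac14|\bF|^2\bg^{ab}\Big),\\
\nabla_a\bF^{ab}&=0,
\end{aligned}\right.
\end{equation}
where $|\bF|^2=\bF_\gamma{}^{ab}\bF^\gamma{}_{ab}$, $\Ein$ is the Einstein
tensor and $\nabla$ is coupled with the Levi-Civita connection of $\bg$.
\end{enumerate}
\end{theorem}

\subsubsection{About the subgroup $\Gamma$}
The hypotheses are exactly those of \cite[Theorem~1.1]{helein20}. So are the
conclusions when $\Gamma$ is normal or, equivalently since $\fG$ is connected,
central. In \cite{helein20} it is asserted that $\cY$ itself is always a
principal bundle with a group covered by $\fG$. \emph{We do not prove this
assertion, because it is false}: Section~\ref{example} gives a counterexample
with $n=4$ and $\fG=SU(2)$. The original argument shows that $\fG$ covers each
fiber, which does not make the fiber a group. Item (2) is the required
correction.

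The normality of $\Gamma$ is in fact necessary for the $E_\xi$ to be the
fundamental fields of a principal action on $\cY$, since all points then have
the same stabilizer in $\fG$. It holds as soon as the values of $\bF$ at one
point of $\cY_0$ generate the Lie algebra $\fg$, because these values are fixed
by $\Ad_\Gamma$ (see Section~\ref{fibration}).

\subsection{Outline of the proof}
Call a form \emph{horizontal} if it is a combination of products of the
$\theta^a$. The constraint says that $\pi$ annihilates horizontal 2-forms.
Varying $\pi$ shows that $\Theta$ is horizontal. This gives the action of $\fG$
and local trivializations in which
\[
\theta=e+\Ad_{g^{-1}}\bA+g^{-1}dg,
\]
where $e$ and $\bA$ are forms on $\cX$.

Now deform $e$ and $\bA$ in this formula and \emph{keep the form $\pi$
unchanged}. The notion of horizontal form does not move and $\Theta$ stays
horizontal. Hence the constraint is preserved and $\pi_A\wedge\Theta^A$ is zero
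at each point, all along the deformation. Since the fibers are compact, such
deformations can have compact support. What remains of $\mathscr{A}$ is the
integral of the scalar curvature, which is a multiple of the
Einstein--Yang--Mills action of $(e,\bA)$. So $(e,\bA)$ is a critical point of
the latter.

Several ingredients are borrowed. The variation of $\pi$ and the trivialization
by horizontal flows come from \cite{helein20}. Equivariant variations, which
are the easy direction of the principle of symmetric criticality
\cite{palais79}, were brought to this family of models in \cite{pierard22}, the
closest work to ours. The passage from a coframe to a group action is studied
in \cite{pierard22,pierard25}, where it is observed, for frame bundles, that
the result may fail to be a principal bundle. The role of $\fN/\Gamma$ as a
gauge group is classical \cite{coquereaux}, and Lemma~\ref{kk} is Kerner's
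formula. We prove all that we use of this, except for the two textbook results
stated in \S\ref{classical}.

\section{Notations and useful relations}

\subsection{The Palatini density}
For any coframe $\theta$ we write $E_A=E_{\mathbf{t}_A}$,
$\theta^{(N)}=\theta^1\wedge\cdots\wedge\theta^N$ and
$\bh=\mathsf{h}_{AB}\theta^A\theta^B$. Any 2-form $\beta$ satisfies
\begin{equation}\label{pairing}
\beta\wedge\theta^{(N-2)}_{AB}=\beta(E_A,E_B)\,\theta^{(N)}.
\end{equation}
Let $D$ be the Levi-Civita connection of $\bh$, and $\omega$ and $\Omega$ its
connection and curvature forms in the coframe $\theta$. The scalar curvature is
$\Scal(\bh)=\Omega^{AB}(E_A,E_B)$.

Write $\varphi=\omega+\kappa$, with $\kappa^{AB}=\kappa^{AB}{}_C\,\theta^C$.
Then $\Phi=\Omega+d^\omega\kappa+\kappa\wedge\kappa$ and, since $D$ has no
torsion, $(d^\omega\kappa)^{AB}(E_A,E_B)=2D_A\kappa^{AB}{}_B$ is twice the
divergence of $Z=\kappa^{AB}{}_B\,E_A$. Thus, by (\ref{pairing}),
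\begin{equation}\label{palatini}
\tfrac12\,\theta^{(N-2)}_{AB}\wedge\Phi^{AB}
=\Big(\tfrac12\Scal(\bh)+q(\kappa)\Big)\theta^{(N)}
+d\big(Z\iN\theta^{(N)}\big),
\end{equation}
where $q(\kappa)=\frac12(\kappa^A{}_C\wedge\kappa^{CB})(E_A,E_B)$ is a
quadratic form, with constant coefficients, in the functions $\kappa^{AB}{}_C$.
The exact term does not contribute to compactly supported variations.

\subsection{Two classical results}\label{classical}
The first one is the Lie--Palais theorem (\cite{palais57},
\cite[Theorem~20.16]{lee}): \emph{if $\fG$ is connected and simply connected
and $\xi\mapsto E_\xi$ is a Lie algebra homomorphism from $\fg$ to the vector
fields on a manifold, each $E_\xi$ being complete, then there is a unique
smooth right action of $\fG$ such that $y\mapsto y\cdot\exp t\xi$ is the flow
of $E_\xi$.}

The second one is Hilbert's formula \cite[Chapter~4]{besse}, in which the
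signature plays no role: \emph{for a compactly supported variation $\dot\bg$ of
a metric $\bg$,}
\begin{equation}\label{hilbert}
\frac{d}{dt}\Big|_{t=0}\int\Scal(\bg_t)\,\mathrm{vol}_{\bg_t}
=-\int\Ein(\bg)^{ab}\,\dot\bg_{ab}\,\mathrm{vol}_{\bg}.
\end{equation}

\section{The variations of the action}
From here to the end of Section~\ref{conclusion}, $(\theta,\varphi,\pi)$ is as
in Theorem~\ref{main}, and the word horizontal refers to this $\theta$.

\subsection{Variations with respect to $\pi$}
Let $f$ be a function with compact support and fix indices $A,B$ and
$\gamma>n$. By (\ref{pairing}) the forms
$\pi+tf\,\theta^{(N-2)}_{B\gamma}\mathbf{t}^A$ satisfy (\ref{constraint}), and
the corresponding derivative of $\mathscr{A}$ is
$\int f\,\Theta^A(E_B,E_\gamma)\,\theta^{(N)}$. Hence $\Theta$ is horizontal:
\begin{equation}\label{horizontal}
E_\xi\iN\Theta=E_\xi\iN d\theta+[\xi,\theta]=0,\qquad\forall\xi\in\fg.
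\end{equation}

\subsection{Variations with $\pi$ fixed}
\begin{lemma}\label{key}
Let $\theta_t$ be a smooth path of coframes, equal to $\theta$ for $t=0$ and
outside a compact set. If $\theta_t^\fs$ and $\Theta_t$ are horizontal for all
$t$, then
\[
\frac{d}{dt}\Big|_{t=0}\int_\cY\Scal(\bh_t)\,\theta_t^{(N)}=0.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\omega+\kappa$. By (\ref{palatini}), the variation
$\omega+(1+tf)\kappa$ of $\varphi$ alone gives
$\int f\,q(\kappa)\,\theta^{(N)}=0$ for all $f$ with compact support. Thus
$q(\kappa)=0$.

Now let $\varphi_t^{AB}=\omega_t^{AB}+\kappa^{AB}{}_C\,\theta_t^C$, where
$\omega_t$ is the Levi-Civita form of $\theta_t$ and the functions
$\kappa^{AB}{}_C$ do not depend on $t$. Then $q$ remains zero. The 2-forms
$\theta_t^a\wedge\theta_t^b$ and $\Theta_t^A$ are horizontal, so their products
with $\pi$ vanish. Hence the path $(\theta_t,\varphi_t,\pi)$ satisfies the
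constraint and, by (\ref{palatini}), the integrand of $\mathscr{A}$ along it is
$\frac12\Scal(\bh_t)\,\theta_t^{(N)}+d(Z_t\iN\theta_t^{(N)})$.
\end{proof}

\section{The fibration}\label{fibration}
Evaluating (\ref{horizontal}) on $E_\eta$ gives
$[E_\xi,E_\eta]=E_{[\xi,\eta]}$ for $\xi,\eta\in\fg$, and these fields are
complete by (vi). So they generate a right action $\rho_g(y)=y\cdot g$ of
$\fG$. Equation (\ref{horizontal}) also reads
$L_{E_\xi}\theta=-[\xi,\theta]$, whence
\begin{equation}\label{equivariance}
\rho_g^*\theta=\theta^\fs+\Ad_{g^{-1}}\theta^\fg .
\end{equation}
In particular the action preserves $E_x$ for each $x\in\fs$. Since $E_\xi$ has
no zero for $\xi\neq0$, the stabilizers are discrete, hence finite.

Fix $y\in\cY$, with stabilizer $\Gamma$. For $x$ in a small ball $U\subset\fs$
centered at $0$, let $\sigma(x)$ be the image of $y$ by the flow of $E_x$ at
time $1$. For any $g\in\fG$, both $\sigma(tx)$ and $\sigma(tx)\cdot g$ are
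integral curves of $E_x$, so they agree at $t=1$ if and only if they agree at
$t=0$. Thus \emph{each $\sigma(x)$ has stabilizer $\Gamma$}, and we can define
\[
\Psi:U\times(\Gamma\backslash\fG)\longrightarrow\cY,\qquad
\Psi(x,\Gamma g)=\sigma(x)\cdot g .
\]
Set $e=\sigma^*\theta^\fs$ and $\bA=\sigma^*\theta^\fg$. By
(\ref{equivariance}),
\begin{equation}\label{ansatz}
\Psi^*\theta=e+\Ad_{g^{-1}}\bA+g^{-1}dg .
\end{equation}
Moreover $\rho_z\circ\sigma=\sigma$ for $z\in\Gamma$, so $\bA$ takes its values
in the subalgebra
\[
\fg_0=\{\xi\in\fg\,;\ \Ad_z\xi=\xi,\ \forall z\in\Gamma\}.
\]

At $x=0$ we have $e=dx$, so $\Psi$ is a local diffeomorphism at each point of
$\{0\}\times(\Gamma\backslash\fG)$ by (\ref{ansatz}). It is also injective on
this compact set. After shrinking $U$ it is therefore a diffeomorphism onto an
invariant open set, and $e$ is a coframe on $U$.

It follows that the conjugacy class of the stabilizer is locally constant,
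hence constant on $\cY$. So each orbit contains a point with stabilizer
$\Gamma$, and $\cY$ is covered by the images of such maps $\Psi$, with the same
$\Gamma$. The quotient $\cX=\cY/\fG$ is Hausdorff because $\fG$ is compact. The
balls $U$ are charts on it, with smooth transition maps
$\mathrm{pr}_1\circ(\Psi')^{-1}\circ\sigma$, and the maps $\Psi$ are local
trivializations. This proves item (1).

The stabilizer of $\sigma(x)\cdot g$ is $g^{-1}\Gamma g$. Hence $\Psi$
identifies the part of $\cY_0$ over $U$ with $U\times\fG_0$, equivariantly
under $\fG_0$. This proves item (2).

Since $\Gamma$ is finite, it commutes with the identity component of $\fN$, so
that $\mathrm{Lie}(\fG_0)=\fg_0$. For $g\in\fN$, (\ref{ansatz}) then says that
$\theta^\fg|_{\cY_0}$ is a connection form, with potential $\bA$ and curvature
$\bF=d\bA+\frac12[\bA\wedge\bA]$. It also says that $\theta^\fs$ descends to a
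coframe $e$ on $\cX$. This proves item (3), with $\bg=\mathsf{h}_{ab}e^ae^b$.

\section{Computation of the scalar curvature}
In this section $e$ is any $\fs$-valued coframe on $U$ and $\bA$ is any
$\fg_0$-valued 1-form on $U$, with associated metric $\bg$ and curvature $\bF$.
The right hand side of (\ref{ansatz}) is unchanged by $g\mapsto zg$ for
$z\in\Gamma$. So it defines a coframe $\theta[e,\bA]$ on
$U\times(\Gamma\backslash\fG)$, for which
\begin{equation}\label{structure}
\Theta=de+\Ad_{g^{-1}}\bF,\qquad \theta^{(N)}=e^{(n)}\wedge\mu .
\end{equation}
Here $e^{(n)}=e^1\wedge\cdots\wedge e^n$, and the volume form $\mu$ on
$\Gamma\backslash\fG$ is the product of the components of $g^{-1}dg$.

\begin{lemma}\label{kk}
The metric $\bh$ of $\theta[e,\bA]$ satisfies
$\Scal(\bh)=\Scal(\bg)-\frac14|\bF|^2-2\Lambda$.
\end{lemma}

\begin{proof}
For an arbitrary coframe put $T^A{}_{BC}=-d\theta^A(E_B,E_C)$ and
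$\omega_{ABC}=\omega_{AB}(E_C)$. The absence of torsion reads
$T_{CAB}=\omega_{CBA}-\omega_{CAB}$. It implies that
\[
2\omega_{ABC}=T_{CAB}+T_{ACB}-T_{BCA},\qquad
u_A:=\omega_{AB}{}^B=T^B{}_{AB}.
\]
The scalar curvature is the sum of
\begin{align*}
d\omega^{AB}(E_A,E_B)&=2E_Au^A-\omega^{ABC}T_{CAB},\\
(\omega^A{}_C\wedge\omega^{CB})(E_A,E_B)&=-u_Au^A+\omega^{ABC}\omega_{CBA}
=-u_Au^A+\tfrac12\omega^{ABC}T_{CAB},
\end{align*}
that is,
\begin{equation}\label{scalar}
\Scal=2E_Au^A-u_Au^A-\tfrac14T^{ABC}T_{ABC}-\tfrac12T^{ABC}T_{BAC}.
\end{equation}

We apply (\ref{scalar}) to $\theta[e,\bA]$ and to $e$. By (\ref{structure}),
only three blocks of $T$ can be non zero for $\theta[e,\bA]$: the functions
$T^a{}_{bc}$, which are those of $e$; the functions
$T^\alpha{}_{bc}=-(\Ad_{g^{-1}}\bF_{bc})^\alpha$; and the structure constants
$T^\alpha{}_{\beta\gamma}=c^\alpha{}_{\beta\gamma}$ of $\fg$. By (ii),
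$\Ad_{g^{-1}}$ is an isometry and $c_{\alpha\beta\gamma}$ is totally
skewsymmetric, so that
$|c|^2:=c^{\alpha\beta\gamma}c_{\alpha\beta\gamma}=-(K,\mathsf{h}^*)$. Moreover
$u_\alpha=0$, the $u_a$ are those of $e$, and the $E_a$ project onto the frame
dual to $e$. Hence the three blocks contribute to (\ref{scalar}) respectively
$\Scal(\bg)$, $-\frac14|\bF|^2$ and $(-\frac14+\frac12)|c|^2=-2\Lambda$.
\end{proof}

\section{The Einstein--Yang--Mills equations}\label{conclusion}
We return to the critical point, which reads $\theta=\theta[e,\bA]$ in a
trivialization $\Psi$. Let $\dot e$ and $\dot\bA$ be 1-forms with compact
support in $U$ and with values in $\fs$ and $\fg_0$. For small $t$ set
$e_t=e+t\dot e$, $\bA_t=\bA+t\dot\bA$, and let $\theta_t=\theta[e_t,\bA_t]$
over $U$ and $\theta_t=\theta$ elsewhere. This deformation has compact support
because $\fG$ is compact, and $\theta_t^\fs=e_t$ and $\Theta_t$ are horizontal
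by (\ref{structure}). We apply Lemmas~\ref{key} and~\ref{kk} and divide by the
non zero constant $\int_{\Gamma\backslash\fG}\mu$:
\[
\frac{d}{dt}\Big|_{t=0}\int_U
\Big(\Scal(\bg_t)-\tfrac14|\bF_t|^2_{\bg_t}-2\Lambda\Big)\,e_t^{(n)}=0 .
\]
This is the stationarity of the Einstein--Yang--Mills action. By
(\ref{hilbert}), the relation $\dot\bF=d^\nabla\dot\bA$ and an integration by
parts, it reads
\begin{multline*}
\int_U\Big[\Big(-\Ein(\bg)^{ab}-\Lambda\bg^{ab}
+\tfrac12\bF_\gamma{}^{ac}\,\bF^{\gamma b}{}_c
-\tfrac18|\bF|^2\bg^{ab}\Big)\dot\bg_{ab}\\
+\mathsf{h}\big(\nabla_a\bF^{ab},\dot\bA_b\big)\Big]\,e^{(n)}=0 .
\end{multline*}
As $\dot\bg_{ab}=\dot e_{ab}+\dot e_{ba}$ is an arbitrary compactly supported
symmetric tensor, the first equation in (\ref{eym}) follows. We also find that
each value $\xi$ of $\nabla_a\bF^{ab}$, which lies in $\fg_0$, is orthogonal to
$\fg_0$. Then, for any $\eta\in\fg$,
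\[
\mathsf{h}(\xi,\eta)
=\mathsf{h}\Big(\xi,\frac1{|\Gamma|}\sum_{z\in\Gamma}\Ad_z\eta\Big)=0 .
\]
Hence $\xi=0$, and Theorem~\ref{main} is proved. \qed

\section{A critical point which is not a principal bundle}\label{example}
This section is not used in the proof above. It shows that the correction made
in item (2) cannot be avoided.

Take $n=4$, $(\mathsf{h}_{ab})=\mathrm{diag}(\pm1,1,1,1)$ and $\fG=SU(2)$, with
$\mathsf{h}_{\alpha\beta}=\delta_{\alpha\beta}$ and
$c_{\alpha\beta\gamma}=\epsilon_{\alpha\beta\gamma}$. Let
$\Gamma\subset SU(2)$ be a subgroup of order $3$ and set
\[
\cY=\{x\in\mathbb{R}^4\,;\ x^4>0\}\times(\Gamma\backslash SU(2)),\qquad
\theta^a=\frac{2\,dx^a}{x^4},\qquad\theta^\fg=g^{-1}dg .
\]
Let $\varphi$ be the Levi-Civita form of $\theta$ and let $\pi=\Pi(\theta)$,
where, for any coframe,
\[
\Pi(\theta)=\tfrac54\,\nu\wedge\theta_\alpha\,\mathbf{t}^\alpha,\qquad
\nu=\theta^1\wedge\cdots\wedge\theta^4 .
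\]

\begin{proposition}
This triple is a critical point and satisfies (i)--(vi). However $\cY$ is not
the total space of any principal $SU(2)$-bundle or $SO(3)$-bundle.
\end{proposition}

\begin{proof}
Hypotheses (i)--(v) are clear and (vi) holds because $\Gamma\backslash SU(2)$
is compact. For any coframe, $\Pi(\theta)$ satisfies (\ref{constraint}).

Let $(\theta_t,\varphi_t,\pi_t)$ be a path as in the definition of a critical
point, and write $\dot\theta^A=\tau^A=\tau^A{}_B\,\theta^B$. The form
$\chi_t=\pi_t-\Pi(\theta_t)$ satisfies $\chi_0=0$ and
$\theta_t^a\wedge\theta_t^b\wedge\chi_t=0$. Hence
$\theta^a\wedge\theta^b\wedge\dot\chi=0$ and, since $\Theta=d\theta^\fs$ is
horizontal, $\chi_t$ does not contribute to the first variation. Neither does
the term $q(\kappa_t)$ in (\ref{palatini}), since $\kappa_0=0$. Two terms
remain.

The metric $\bh$ is a product of metrics of constant curvatures $-\frac14$ and
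$\frac14$, in dimensions $4$ and $3$. Their Ricci tensors are
$-\frac34\mathsf{h}_{ab}$ and $\frac12\mathsf{h}_{\alpha\beta}$. So
$\Scal(\bh)=-\frac32$ and the only non zero block of $\Ein(\bh)$ is
$\frac54\mathsf{h}_{\alpha\beta}$. By (\ref{hilbert}), the derivative of
$\frac12\int\Scal(\bh_t)\,\theta_t^{(7)}$ is
$-\frac54\int\tau^\gamma{}_\gamma\,\theta^{(7)}$.

On the other hand $d\nu=0$ and $\Theta^\fg=0$, i.e.\
$d\theta_\gamma=-\frac12\epsilon_{\alpha\beta\gamma}\,
\theta^\alpha\wedge\theta^\beta$. After an integration by parts, the derivative
of $\int\Pi(\theta_t)_A\wedge\Theta_t^A$ is therefore
\begin{align*}
\tfrac54\int\nu\wedge\theta_\alpha\wedge
\big(d\tau^\alpha+\epsilon^\alpha{}_{\beta\gamma}\,
\theta^\beta\wedge\tau^\gamma\big)
&=\tfrac54\big(-\tfrac12+1\big)\int\nu\wedge\epsilon_{\alpha\beta\gamma}\,
\theta^\alpha\wedge\theta^\beta\wedge\tau^\gamma\\
&=\tfrac54\int\tau^\gamma{}_\gamma\,\theta^{(7)} .
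\end{align*}
The two terms add up to zero, so the triple is critical.

Lastly suppose that $\cY$ is a principal $SU(2)$-bundle or $SO(3)$-bundle over
a 4-manifold $\mathcal{B}$, and use cohomology with coefficients in
$\mathbb{Z}/3$. Both groups are connected and have the cohomology of $S^3$. In
the Leray--Serre spectral sequence, $E_2^{i,j}$ is thus $H^i(\mathcal{B})$ for
$j=0,3$ and is zero otherwise. As $\cY$ retracts onto the lens space
$\Gamma\backslash S^3$, we get $H^1(\mathcal{B})=H^1(\cY)=\mathbb{Z}/3$. The
term $E_2^{1,3}=\mathbb{Z}/3$ survives because $H^5(\mathcal{B})=0$. Hence
$H^4(\cY)\neq0$, which is impossible for a space with the homotopy type of a
3-manifold.
\end{proof}

\end{document}
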